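\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SL}{\mathrm{SL}(2,\CC)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Rigidity of Green-Hyperbolic Operators of Higher Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a free field equation on four-dimensional Minkowski spacetime is modified in a bounded region of space, preserving causal propagation and positivity (of the anticommutator for fermions, of the conserved energy for bosons). We prove that waves of spin $s>1$ are then not scattered at all. The modification may have any order and strength, and may couple the waves to other fields. For fermions and modifications of compact spacetime support, positivity is automatic, so every formally Hermitian Green-hyperbolic modification is transparent to these waves. For nonlocal modifications whose Green operators admit a time advance $\ell$, the scattered wave has norm $O(\ell^{s-1})$ for fermions and $O(\ell^{s-3/2})$ for bosons, uniformly in the modification. The argument does not use linearity inside the region. It also shows that every non-signalling local quantum channel acts as the identity on a free Fermi field of spin at least $3/2$. By contrast, a Bose field of any spin can be coupled causally and nontrivially to a scalar probe if the coupling depends on time.
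\end{abstract}

\section{Introduction}

To reflect, absorb or detect a wave, one must change its equation of motion somewhere. If the free equation is $P\psi=0$, the simplest model of such an influence is an operator $P+A$, where $A$ acts in a bounded region. The influence is causal if $P+A$ has advanced and retarded Green operators that propagate within the light cone, that is, if it is Green-hyperbolic in the sense of B\"ar~\cite{Baer}.

For low spin there are many examples. Potentials can be added at will to the Klein--Gordon and Dirac operators, and Fewster and Klein~\cite{FK} have established Green-hyperbolicity for a variety of coupled Proca theories. Fewster~\cite{Fewster} has also studied operators $A$ that act nonlocally in a compact set $K$. Provided that the composition of $A$ with the Green operators of $P$ improves regularity, he obtains Green operators at all but a discrete set of couplings. These have a weakened support property: a signal that reaches $K$ may leave it from any point. The usual property is recovered if $A$ is local. However, the Green operators of the Rarita--Schwinger, Fierz--Pauli and other higher spin equations gain no derivatives, so for them the regularity hypothesis leaves only nonlocal modifications.

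The difficulty is an old one. Fierz and Pauli~\cite{FP} noticed that external fields can upset the constraints of higher spin equations. Johnson and Sudarshan~\cite{JS} found an indefinite anticommutator for minimally coupled spin $3/2$, and Velo and Zwanziger~\cite{VZ} found propagation faster than light. The search for wave equations and couplings without these defects became known as the external field problem; see Wightman's account~\cite{Wightman}. Behind the examples lies a question that refers to no particular force. Is there \emph{any} causal way of acting on a wave of higher spin in a bounded region?

Our main result, Theorem~\ref{thm:main}, says that there is none if the modified theory has a positive anticommutator or a positive conserved energy. Waves of spin $s>1$ pass through the region unchanged. We place no restriction on the order, size or tensorial form of $A$, or on the number of auxiliary and physical components with which the waves are mixed. The operator $A$ need not belong to a family, and no perturbation theory is used. For Fermi fields and compactly supported $A$, the only hypotheses on $P+A$ are formal Hermiticity and Green-hyperbolicity. The theorem also has a quantitative form, which applies to the nonlocal operators of~\cite{Fewster}: the scattered wave is bounded by a power of the largest time advance that the Green operators allow.

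The mechanism can be described briefly. Write $u=t-x^3$ and $x_\perp=(x^1,x^2)$. If $(m^2-\triangle_\perp)b=0$, then $F(u)b(x_\perp)$ solves the Klein--Gordon equation for every profile $F$. Multiplied by a suitable spinor, it describes a wave of spin $s$. When $s>1$, this wave has locally finite norm even for $F=\delta$. It can then be approximated in norm both by waves lying strictly ahead of the plane $u=0$ and by waves lying strictly behind it. Causality forbids the second kind to scatter into the first, so the forward scattering amplitude of the shock vanishes. Positivity converts this into the vanishing of the whole scattered wave. Finally, every wave of spin $s$ is a superposition of rotated and translated shocks.

Only the free theory outside the region enters this reasoning. It therefore applies to nonlinear interactions and to general quantum operations. We show in particular that a local channel which does not signal faster than light must leave a free Fermi field of spin at least $3/2$ untouched. For Bose fields the hypothesis on the energy is essential. Theorem~\ref{thm:active} constructs, for every formally Hermitian Green-hyperbolic operator, a time-dependent causal coupling to a scalar field that produces any prescribed outgoing wave.

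The closest earlier results treat specified classes of couplings. Deser, Pascalutsa and Waldron~\cite{DPW} analysed nonminimal electromagnetic couplings of spin $3/2$, and Hack and Makedonski~\cite{HM} excluded a large class of first order gravitational couplings. B\"ar and Ginoux~\cite{BG} discuss higher spin operators that are Green-hyperbolic but lack positivity. In effective field theory, higher spins are constrained by estimates of the cutoff~\cite{PRcut}, by positivity bounds~\cite{Adams,BRSS} and by time advances in eikonal scattering~\cite{CEMZ,AKT}. Our argument may be viewed as an exact, position space version of two ideas used in the study of scattering amplitudes: positivity in the optical theorem, and the superconvergence of amplitudes with spin~\cite{AFRF}. The threshold $s=1$ is also that of the Weinberg--Witten theorem on stress tensors~\cite{WW}. Solutions carried by null hypersurfaces are dual to conservation laws of the kind studied by Aretakis~\cite{Aretakis}.

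Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:main} states the results and discusses their hypotheses. Interactions and quantum channels are treated in Section~\ref{sec:app}. The rigidity theorems are proved in Section~\ref{sec:proof}, and the time-dependent coupling is constructed in Section~\ref{sec:active}. Appendix~\ref{appx} shows that our definition of spin covers the massive particles of every Lorentz covariant operator of positive type.

\section{Green-hyperbolic operators and spin}\label{sec:setting}

{\bf Preliminaries.}
Let $M=\RR^4$ be Minkowski spacetime with signature $+---$. Points are written $x=(x^0,\bx)=(t,\bx)$, we put $e=(1,\mathbf 0)$, and $J^\pm$ denote the causal future and past. The Fourier transform is $\hat f(p)=\int \mathrm e^{ip\cdot x}f(x)\,\dd^4x$. Sesquilinear forms are antilinear in the first argument, and `positive' means positive semidefinite.

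Fields take values in a finite-dimensional complex vector space $V$ with a nondegenerate, possibly indefinite, Hermitian form $\langle\cdot,\cdot\rangle$. Real fields are included by complexification. Formal adjoints, marked by a dagger, refer to $(h,f)=\int\langle h,f\rangle\,\dd^4x$.

\medskip\noindent{\bf Green-hyperbolicity and positivity.}
A formally Hermitian differential operator $P$ on $C^\infty(M;V)$ is \emph{Green-hyperbolic} if there are linear maps $E_P^\pm\colon C_0^\infty(M;V)\to C^\infty(M;V)$ such that, for all test functions $f$,
\begin{itemize}\itemsep0pt
\item[(G1)] $E_P^\pm Pf=f$,
\item[(G2)] $PE_P^\pm f=f$,
\item[(G3)] $\supp E_P^\pm f\subset J^\pm(\supp f)$.
\end{itemize}
These maps are unique and continuous. They extend to inverses of $P$ on the smooth functions with past-compact, respectively future-compact, support, and the extensions obey (G3); see \cite{Baer} or \cite[Theorem~2.2]{Fewster}. We write $E_P=E_P^--E_P^+$, and use $E_m^\pm$, $E_m$ in the case of $\Box+m^2$.

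Fix $\epsilon=0$ (Fermi statistics) or $\epsilon=1$ (Bose statistics), and set
\begin{equation}\label{eq:forms}
C_P(h,f)=i(h,E_Pf),\qquad q_P(h,f)=C_P\big(h,(i\partial_t)^\epsilon f\big).
\end{equation}

\begin{Definition}\label{def:positive}
The operator $P$ is of \emph{positive type} if $q_P$ is positive and, in the Bose case, $P$ commutes with time translations.
\end{Definition}

On quantisation, $C_P$ becomes the anticommutator or commutator of the field with its adjoint. For fermions, positivity is necessary for the existence of any state. For bosons, $q_P(f,f)$ is the canonical energy of the solution $E_Pf$, and positivity is necessary for the existence of a ground state.

\medskip\noindent{\bf Spin.}
For $2s\in\{0,1,2,\dots\}$, let $V_s$ be the symmetric part of $(\CC^2)^{\otimes 2s}$, on which $2\times2$ matrices act by tensor powers. Put $\underline p=p^0-\mathbf p\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ denotes the Pauli matrices. The free $(2s+1)$-component field of mass $m\ge0$ and spin (or helicity) $s$ has the (anti)commutator~\cite{Weinberg}
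\begin{equation}\label{eq:Cms}
C_{m,s}(h,f)=\int\frac{\dd^4p}{(2\pi)^3}\,\sgn(p^0)\,\delta(p^2-m^2)\,
\hat h(p)^*\,\underline p^{\otimes2s}\hat f(p),\qquad h,f\in C_0^\infty(M;V_s).
\end{equation}
We always take $\epsilon=0$ if $2s$ is odd and $\epsilon=1$ if $2s$ is even. Then $q_{m,s}(h,f)=C_{m,s}(h,(i\partial_t)^\epsilon f)$ is positive. It is invariant under translations and under the rotations
\[
(U\cdot f)(t,\bx)=Uf\big(t,O_U^{-1}\bx\big),\qquad
(O_U\bx)\cdot\boldsymbol\sigma=U(\bx\cdot\boldsymbol\sigma)U^{-1},\qquad U\in\SU.
\]

\begin{Definition}\label{def:contains}
A \emph{free operator} is a formally Hermitian Green-hyperbolic operator $P$ of positive type with constant coefficients. It \emph{contains a field of mass $m$ and spin $s$} if there are constant coefficient differential operators $D,D'\colon C^\infty(M;V_s)\to C^\infty(M;V)$ with
\[
PD'=D(\Box+m^2),\qquad C_P(Dh,Df)=C_{m,s}(h,f).
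\]
The solutions $E_PDf=D'E_mf$, for $f\in C_0^\infty(M;V_s)$, are then called \emph{waves of spin $s$}.
\end{Definition}

In other words, the standard field of spin $s$ can be formed from the field governed by $P$ and its derivatives. For a Lorentz covariant free operator and $m>0$, this holds whenever the solutions of the form $\mathrm e^{-imt}w$ include a spin $s$ representation of the rotation group (Lemma~\ref{lem:covariant}). The massive Rarita--Schwinger and Fierz--Pauli operators are examples, as are the operators of Singh and Hagen~\cite{SH} for arbitrary spin. The operator $P$ may describe other fields as well, such as those of a medium or a detector.

\medskip\noindent{\bf Modified operators.}
The following definition covers local and nonlocal modifications together.

\begin{Definition}\label{def:mod}
Let $P$ be a free operator, $R>0$ and $\ell\ge0$. A \emph{modification of radius $R$ and advance $\ell$} is an operator $Q=P+A$ with the following properties.
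\begin{itemize}\itemsep0pt
\item[(M1)] $A$ is a continuous, formally Hermitian linear map on $C^\infty(M;V)$. On the support of its kernel $A(x,y)$, one has $|\bx|,|\by|\le R$, and $|x^0-y^0|$ is bounded.
\item[(M2)] Either this kernel has compact support, or $A$ commutes with time translations. We call $Q$ \emph{compact} or \emph{stationary} accordingly.
\item[(M3)] There are continuous maps $E_Q^\pm$ that obey (G1) and (G2) for $Q$, and
\[
\supp E_Q^\pm f\subset J^\pm(\supp f)\mp\ell e.
\]
\end{itemize}
\end{Definition}

For differential operators, (M3) with $\ell=0$ is just Green-hyperbolicity. The $K$-nonlocal Green operators constructed in~\cite{Fewster} obey (M3) with $\ell$ equal to the duration of $K$ plus its spatial diameter, and in particular cases $\ell$ can be smaller. The support conditions justify the calculation $(h,E_Q^+f)=(QE_Q^-h,E_Q^+f)=(E_Q^-h,f)$, so $E_Q^\pm$ are formal adjoints of one another. We apply \eqref{eq:forms} and Definition~\ref{def:positive} to $Q$ as well. Since $E_Q^\pm f$ has past- or future-compact support, (G2) implies
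\begin{equation}\label{eq:resolvent}
E_Q^\pm f-E_P^\pm f=-E_P^\pm AE_Q^\pm f,\qquad AE_Q^\pm f=f-PE_Q^\pm f.
\end{equation}

If $P\psi=0$ and $A\psi$ has compact support, then $\psi-E_Q^\pm A\psi$ are the solutions of the modified equation that agree with $\psi$ at early and late times, respectively. They are the images of $\psi$ under the M{\o}ller operators. Their difference $E_QA\psi$ is the \emph{scattered wave}. For $Q$ of positive type, its squared norm or energy is
\[
\Sigma(\psi)=q_Q(A\psi,A\psi).
\]
To include solutions that only decay in time, let $\Wc$ be the Fr\'echet space of smooth functions with $\sum_{j\in\mathbb Z}\|\psi\|_{C^N([j,j+1]\times B)}<\infty$ for every $N$ and every ball $B\subset\RR^3$. A partition of unity in time, the triangle inequality and (M1)--(M3) show that $\Sigma^{1/2}$ extends from $C_0^\infty$ to a continuous seminorm on $\Wc$. The waves of spin $s$ belong to $\Wc$; see Lemma~\ref{lem:complete}.

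\section{Main result and remarks}\label{sec:main}

For $s>1$, define
\[
\kappa=s-1-\frac\epsilon2=\begin{cases}s-1,& s=\frac32,\frac52,\dots,\\[2pt] s-\frac32,& s=2,3,\dots.\end{cases}
\]

\begin{Theorem}\label{thm:main}
Let $P$ be a free operator containing a field of mass $m\ge0$ and spin $s>1$. Let $Q$ be a modification of positive type, with radius $R$ and advance $\ell\le1$. Then
\begin{itemize}\itemsep0pt
\item[$(A)$] for each $f\in C_0^\infty(M;V_s)$ there is a constant $c$, depending only on $m$, $s$, $R$ and $f$, such that
\[
\Sigma(E_PDf)\le c\,\ell^{2\kappa};
\]
\item[$(B)$] if $\ell=0$, then $\Sigma$ vanishes on all waves of spin $s$, and $E_Q^\pm Df=E_P^\pm Df$ in the region $|\bx|>R$ for every $f$ supported in that region.
\end{itemize}
\end{Theorem}

For a compact modification, the \emph{scattering operator} $S$ is defined on the solutions $\psi=E_Pg$ by requiring that $S\psi$ solve the free equation and agree with $\psi-E_Q^+A\psi$ at late times.

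\begin{Corollary}\label{cor:fermi}
Let $P$ be a free operator containing a field of spin $s\in\{\frac32,\frac52,\dots\}$. Every compact modification of $P$ is of positive type. If $Q$ is any formally Hermitian Green-hyperbolic operator that agrees with $P$ outside a compact set, then $S\psi=\psi$ for every wave $\psi$ of spin~$s$.
\end{Corollary}

\begin{proof}
Suppose that the kernel of $A$ is supported in $K\times K$, with $K$ compact, and let $g$ be a test function. Choose a smooth function $\vartheta(t)$ that equals $1$ until after $K\cup\supp g$ and vanishes at late times. Then $\vartheta E_Q^+g$ has compact support, and $g'=g-Q\vartheta E_Q^+g$ is supported later than $K$. We have $E_Qg'=E_Qg$ by (G1). By \eqref{eq:resolvent}, $E_Q^\pm g'$ agrees with $E_P^\pm g'$ at all times later than $K$. Hence $q_Q(g,g)=q_P(g',g')\ge0$.

For $g=A\psi$, comparison at late times gives $E_Pg'=(S-1)\psi$. Under the hypotheses of the last assertion, Theorem~\ref{thm:main} gives $q_P(g',g')=0$. Therefore $E_Pg'=0$, by the Cauchy--Schwarz inequality.
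\end{proof}

Part $(B)$ of Theorem~\ref{thm:main} comes from a result that makes no mention of an equation in the interior. Put $X=\{x\in M\colon|\bx|>R\}$ and
\begin{equation}\label{eq:Gamma}
\Gamma_\ell=\big\{(y,x)\in X\times X\colon\ y^0-x^0\ge|\bx|+|\by|-2R,\quad y^0-x^0\ge|\by-\bx|-\ell\big\}.
\end{equation}
The first inequality leaves time for a signal to travel from $x$ to the ball and from the ball to $y$. The second says that it gains at most $\ell$ on light.

\begin{Definition}\label{def:exterior}
Two test functions on $X$ are \emph{unlinked} if no pair of points, one from each support, belongs to $\Gamma_\ell$ in either order. Given a positive form $q$ on $C_0^\infty(M;V)$, an \emph{exterior form} for $q$, of radius $R$ and advance $\ell$, is a positive form $q'$ on $C_0^\infty(X;V)$ that agrees with $q$ on all unlinked pairs.
\end{Definition}

By a partition of unity, it is enough to check the agreement near each pair of points that does not belong to $\Gamma_\ell$ in either order.

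\begin{Theorem}\label{thm:forms}
Let $m\ge0$ and $s>1$. Let $q$ be a positive form on $C_0^\infty(M;V)$, and let $D$ be a constant coefficient differential operator with $q(Dh,Df)=q_{m,s}(h,f)$. If $q'$ is an exterior form for $q$ with advance $0$, then
\[
q'(h,Df)=q(h,Df)\qquad\text{for all } h\in C_0^\infty(X;V),\ f\in C_0^\infty(X;V_s).
\]
In particular, the only exterior form for $q_{m,s}$ with advance $0$ is its own restriction.
\end{Theorem}

We make several remarks on the hypotheses. First, the condition $s>1$ is sharp. Static potentials scatter Klein--Gordon and Dirac waves, and a position-dependent mass scatters Proca waves, with no loss of causality or positivity (see~\cite{FK} for Green-hyperbolicity in the last case).

Second, the theory must be exactly free outside a bounded region. The results therefore do not conflict with causal propagation in a constant electromagnetic field~\cite{PR}, or with the absorption of gravitational waves by a massive body, whose field extends to infinity. Nor do they cover composite particles in a theory that interacts everywhere.

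Third, the Green operators of~\cite{Fewster} do allow higher spins to scatter.

\begin{Example}
In the Fermi case, choose $g=Df$ with $q_{m,s}(f,f)>0$, and put $A\psi=\lambda(g,\psi)g$ for small real $\lambda\ne0$. Rank one operators of this kind appear in \cite[Example~3.4]{Fewster}. The Green operators are
\[
E_Q^\pm h=E_P^\pm h-\frac{\lambda\,(g,E_P^\pm h)}{1+\lambda\,(g,E_P^\pm g)}\,E_P^\pm g,
\]
and $(S-1)E_Pg$ is a nonzero multiple of $E_Pg$.
\end{Example}

Part $(A)$ shows that the acausality of such models cannot be removed by a limiting procedure. Along any sequence of modifications of positive type with fixed radius and $\ell\to0$, the scattering of higher spin tends to zero, however the couplings are adjusted. We do not claim that the exponent $\kappa$ is optimal.

Fourth, Corollary~\ref{cor:fermi} is false for bosons.

\begin{Theorem}\label{thm:active}
Let $P$ be any formally Hermitian Green-hyperbolic operator on $C^\infty(M;V)$, and let $m_0>0$ and $\rho\in C_0^\infty(M;V)$. There is a formally Hermitian Green-hyperbolic operator $Q$, equal to $P\oplus(\Box+m_0^2)$ outside a compact set, with the following property. Some solution of $Q(\psi,\varphi)=0$ with spatially compact support has $\psi=0$ at early times and $\psi=E_P\rho$ at late times.
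\end{Theorem}

Suppose that $P$ contains a field of integer spin $s$, and take $\rho=Df$ with $C_{m,s}(f,f)\ne0$. Then a scalar wave is partly converted into a wave of spin $s$. As $S$ preserves the commutator form, it cannot fix all waves of spin $s$. Thus a boson of higher spin can be acted on causally by a driven device, though not by a stationary one of positive energy. A fermion of higher spin admits neither possibility.

\section{Application: interactions and local operations}\label{sec:app}

Consider a quantum field that is free in $X$ and takes part in an arbitrary causal interaction in $M\setminus X$. If two points of $X$ do not belong to $\Gamma_0$ in either order, then they are spacelike separated or the causal diamond between them lies in $X$. In both cases the field should have its free (anti)commutator near those points. We take this as the hypothesis. In this section, `unlinked' refers to $\ell=0$.

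\begin{Theorem}\label{thm:interaction}
Let $m\ge0$ and $s>1$, and let $\Phi(f)$ depend linearly on $f\in C_0^\infty(X;V_s)$.
\begin{itemize}\itemsep0pt
\item[$(a)$] Let $2s$ be odd, and let the $\Phi(f)$ belong to a unital $C^*$-algebra. If $\{\Phi(h)^*,\Phi(f)\}=C_{m,s}(h,f)1$ for unlinked $h$ and $f$, then this holds for all $h$ and $f$.
\item[$(b)$] Let $2s$ be even, and let the $\Phi(f)$ and their adjoints act on a common invariant domain in a Hilbert space. Suppose that the domain contains a unit vector $\Omega$ for which $\Phi(f)\Omega$ and $\Phi(f)^*\Omega$ are continuous in $f$, and that there is a self-adjoint $H\ge0$ with $H\Omega=0$ and $\mathrm e^{itH}\Phi(f)\mathrm e^{-itH}=\Phi(f(\cdot-te))$. If $[\Phi(h)^*,\Phi(f)]=C_{m,s}(h,f)1$ for unlinked $h$ and $f$, then
\[
\langle\Omega,[\Phi(h)^*,\Phi(f)]\Omega\rangle=C_{m,s}(h,f)\qquad\text{for all } h,f.
\]
\end{itemize}
\end{Theorem}

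\begin{proof}
$(a)$ For each state $\omega$, the form $\omega(\{\Phi(h)^*,\Phi(f)\})$ is an exterior form for $q_{m,s}$. Apply Theorem~\ref{thm:forms}, and recall that states separate the elements of the algebra.

$(b)$ Put $q'(h,f)=\langle\Omega,[\Phi(h)^*,\Phi(i\partial_tf)]\Omega\rangle$. Differentiating the covariance relation gives
\[
q'(f,f)=\langle\Phi(f)\Omega,H\Phi(f)\Omega\rangle+\langle\Phi(f)^*\Omega,H\Phi(f)^*\Omega\rangle\ge0.
\]
Theorem~\ref{thm:forms} gives the assertion whenever $f$ is the time derivative of a test function. The difference between the two sides is therefore unchanged by a time translation of $f$. If $h$ and $f$ have small supports, such a translation makes them unlinked. A partition of unity completes the proof.
\end{proof}

Part $(b)$ says that the linear response measured from outside is exactly that of empty space. It applies, for example, to the linearised Weyl tensor, for which $m=0$ and $s=2$.

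For fermions one can dispense with dynamics altogether. Let $K=\{|t|+|\bx|\le R\}$, and let $M^\pm=M\setminus J^\mp(K)$ be its out and in regions.

\begin{Theorem}\label{thm:channel}
Let $m\ge0$ and $s\in\{\frac32,\frac52,\dots\}$. Let $\Psi$ be a linear map from $C_0^\infty(M;V_s)$ to a unital $C^*$-algebra $\mathfrak F$, with $\{\Psi(h)^*,\Psi(f)\}=C_{m,s}(h,f)1$. Suppose that $\Ec\colon\mathfrak F\to\mathfrak F$ is unital and completely positive, and that
\begin{itemize}\itemsep0pt
\item[$(i)$] $\Ec(\Psi(f))=\Psi(f)$ if $\supp f$ is spacelike separated from $K$;
\item[$(ii)$] $\{\Psi(f)^*,\Ec(\Psi(h))\}=0$ if $\supp f\subset M^-$ and $\supp h\subset M^+$ are spacelike separated.
\end{itemize}
Then $\Ec$ is the identity on the $C^*$-algebra generated by the $\Psi(f)$.
\end{Theorem}

Condition $(i)$ localises the operation in $K$. Condition $(ii)$ expresses, for a Fermi field, the absence of superluminal signalling in Sorkin's scenario~\cite{Sorkin}. Its counterpart for observables holds for the measurement schemes of Fewster and Verch~\cite{FV,BFR}. For scalar fields, many local operations signal and many do not~\cite{Jubb}. For the fields considered here, every local operation that disturbs the field violates $(ii)$.

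\begin{proof}
Write $q=q_{m,s}$, fix a state $\omega$, and put $\langle a,b\rangle_\omega=\omega(\{a^*,b\})$ on $\mathfrak F$. The Schwarz inequality $\Ec(a)^*\Ec(a)\le\Ec(a^*a)$, applied to $\Psi(f)$ and its adjoint, shows that the form
\[
d(h,f)=q(h,f)-\langle\Ec\Psi(h),\Ec\Psi(f)\rangle_\omega
\]
is positive. By $(i)$, functions supported in $M^+\cap M^-$ are null for $d$. As $X\subset M^+\cup M^-$, any test function on $X$ splits as $f=f_++f_-$ with $\supp f_\pm\subset M^\pm$. The positive form
\[
q'(h,f)=\big\langle\Psi(h_-)+\Ec\Psi(h_+),\Psi(f_-)+\Ec\Psi(f_+)\big\rangle_\omega+d(h_+,f_+)
\]
is independent of the splittings. It agrees with $q$ if both supports lie in $M^+$, or both in $M^-$.

Any remaining pair of points of $X$ consists of some $x\in J^-(K)\cap M^-$ and some $y\in J^+(K)\cap M^+$. It obeys the first inequality in \eqref{eq:Gamma}. If it violates the second, the points are spacelike separated, and both forms vanish near the pair, by $(ii)$. Thus $q'$ is an exterior form with advance $0$. Theorem~\ref{thm:forms} gives
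\begin{equation}\label{eq:inout}
\langle\Psi(f),\Ec\Psi(h)\rangle_\omega=q(f,h)
\end{equation}
for $f$ supported in $X\cap\{t<-R\}$ and $h$ supported in $X\cap\{t>R\}$.

Each of these two classes is dense for $q$. Indeed, a vector orthogonal to the first defines a distributional Klein--Gordon solution vanishing on $\{t<-R,\ \pm x^1>R\}$. We use Holmgren's theorem in the following form \cite[Theorem~8.6.8]{Hormander}: for open convex sets $Y_1\subset Y_2$, a solution vanishing in $Y_1$ vanishes in $Y_2$ if every characteristic hyperplane that meets $Y_2$ also meets $Y_1$. The solution therefore vanishes on $\{t\mp x^1<-2R\}$, hence for $t<-2R$, and hence everywhere. The second class is treated in the same way.

Both sides of \eqref{eq:inout} are bounded by $q(f,f)^{1/2}q(h,h)^{1/2}$, so the identity holds for all $f$ and $h$. For $a=\Ec\Psi(f)-\Psi(f)$ it gives $\langle a,a\rangle_\omega=-d(f,f)\le0$. Since $\omega$ was arbitrary, $a=0$. Equality now holds in the sum of the two Schwarz inequalities used above, and so in each. Consequently $\Psi(f)$ lies in the multiplicative domain of $\Ec$, a $C^*$-subalgebra on which $\Ec$ is a homomorphism~\cite{Choi}.
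\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:forms}}\label{sec:proof}

We first estimate the scattering of a special family of waves, and then show that the family is complete. Let $q$ and $D$ be as in Theorem~\ref{thm:forms}, and let $q'$ be an exterior form of radius $R$ and advance $\ell\le1$. For $V_s$-valued test functions, supported in $X$ where $q'$ is involved, write
\[
\|f\|=q_{m,s}(f,f)^{1/2},\qquad \|f\|'=q'(Df,Df)^{1/2},\qquad r(h,f)=q'(Dh,Df)-q_{m,s}(h,f).
\]
The form $q'(D\,\cdot,D\,\cdot)$ is an exterior form for $q_{m,s}$. The class of such forms, with given $R$ and $\ell$, is invariant under rotations and time translations.

A test function supported in $|\bx|\ge R+\delta$, in a set of diameter less than $\delta$, is unlinked to itself and so obeys $\|f\|'=\|f\|$. A partition of unity and the triangle inequality give two consequences. The first is
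\begin{equation}\label{eq:KGnull}
\|(\Box+m^2)f\|'=0,\qquad f\in C_0^\infty(X;V_s).
\end{equation}
For the second, use lattice translates of a single function as the partition. One finds that $\|f\|'$ is bounded by a Schwartz seminorm on the test functions supported in $|\bx|\ge R+\delta$, for each $\delta>0$.

Put $u=t-x^3$ and $v=t+x^3$, so that $\Box=4\partial_u\partial_v-\triangle_\perp$. Let $w_0=(1,0)^{\otimes2s}\in V_s$, and fix $\zeta\in\CC^2$ by $\zeta_1+i\zeta_2=1$ and $\zeta_1-i\zeta_2=m^2$. Then
\[
\phi_F=F(u)\,b(x_\perp)\,w_0,\qquad b(x_\perp)=\mathrm e^{\zeta\cdot x_\perp},
\]
solves the Klein--Gordon equation for every $F$. With the integer $n=\kappa+\frac12$, define the finite difference
\[
F^{[a]}(u)=\sum_{j=0}^n(-1)^j\binom njF(u-ja).
\]
The hypothesis $s>1$ enters through the next estimate.

\begin{Lemma}\label{lem:norm}
Let $\gamma$ be a test function of $(v,x_\perp)$. There is a constant $c$ such that, for all $F\in C_0^\infty(\RR)$ and $a\in\RR$,
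\[
\big\|(\partial_uF^{[a]})\,\gamma\,w_0\big\|\le c\,|a|^\kappa\,\|F\|_{L^1}.
\]
\end{Lemma}

\begin{proof}
The momenta dual to $u$ and $v$ are $p_u=(p^0+p^3)/2$ and $p_v=(p^0-p^3)/2$. On the mass shell, $p_u=\varpi/p_v$ with $\varpi=(m^2+|p_\perp|^2)/4$, and the invariant measure is a multiple of $\dd p_v\,\dd^2p_\perp/|p_v|$. Also
\[
w_0^*\,\underline p^{\otimes2s}w_0=(2p_v)^{2s},\qquad |p^0|=(\varpi+p_v^2)/|p_v|.
\]
The Fourier transform of $F^{[a]}$ is bounded by $\min(2,|ap_u|)^n\|F\|_{L^1}$. By \eqref{eq:Cms}, the square of the left-hand side is therefore at most a constant times
\[
\|F\|_{L^1}^2\int\dd^2p_\perp\,\dd p_v\ |p_v|^{2s-3-\epsilon}\,
\min\Big(2,\frac{|a|\varpi}{|p_v|}\Big)^{2n}\,\varpi^2(\varpi+p_v^2)^\epsilon\,|\hat\gamma(p_v,p_\perp)|^2.
\]
The product of the last three factors decreases rapidly in $p_\perp$, uniformly in $p_v$. Since $2s-3-\epsilon=2\kappa-1$, the integral of the other factors over $p_v$ is
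\[
(|a|\varpi)^{2\kappa}\int_\RR|y|^{2\kappa-1}\min\big(2,|y|^{-1}\big)^{2n}\,\dd y.
\]
This is finite because $0<\kappa<n$.
\end{proof}

Let $\chi$ be a smooth function of $\bx$ that vanishes near the ball $|\bx|\le R$ and equals $1$ for $|\bx|\ge R+1$. For $F\in C_0^\infty(\RR)$, the function $[\Box,\chi]\phi_F$ has compact support in $X$. It is the source needed to absorb the wave as it enters the ball and to emit it again as it leaves.

\begin{Lemma}\label{lem:key}
There is a constant $c$, depending only on $m$, $s$ and $R$, such that
\[
\big\|[\Box,\chi](U\cdot\phi_F)\big\|'\le c\,\ell^\kappa\,\|F\|_{L^1},\qquad F\in C_0^\infty(\RR),\ U\in\SU.
\]
\end{Lemma}

\begin{proof}
Let $0<\delta\le1$ and $a=\ell+2\delta$. We prove the estimate, with $a$ in place of $\ell$, for $U=1$ and $F$ supported in $[0,\delta]$. Rotations and time translations then give it for all $U$ and all intervals of length $\delta$. A nonnegative partition of unity gives it for all $F$, because the $L^1$ norms of the pieces add up to $\|F\|_{L^1}$. One then lets $\delta\to0$.

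\emph{$1.$ Geometry.} All the functions below are supported in the slab $|u|\le u_0=3n+1$. Suppose that $x$ and $y$ lie in this slab and $(y,x)\in\Gamma_\ell$. We have $y^0-|\by|\le u_0$ and $x^0+|\bx|\ge-u_0$. With $R_1=2R+u_0$, the inequalities \eqref{eq:Gamma} therefore imply
\begin{equation}\label{eq:geometry}
y\in N^+,\qquad x\in N^-,\qquad u(y)\ge u(x)-\ell,\qquad\text{where } N^\pm=\{|\bx|\le R_1\pm t\}.
\end{equation}
Put $T=2R_1+u_0+1$. Choose a smooth $\theta(v)$ equal to $1$ for $|v|\le T$ and to $0$ for $|v|\ge T+1$. Choose a test function $\beta(x_\perp)$ equal to $1$ for $|x_\perp|\le R_1+T+1$. Then $\theta\beta=1$ near the part of the slab where $|\bx|\le R+1$. For $G$ supported in $[-u_0,u_0]$, set
\[
z(G)=(\Box+m^2)(\theta\beta\phi_G)=z^+(G)+z^-(G)+z^\perp(G),
\]
where
\[
z^\pm(G)=4\,G'\theta'\,1_{\{\pm v>0\}}\,\beta b\,w_0,\qquad
z^\perp(G)=G\theta\,(m^2-\triangle_\perp)(\beta b)\,w_0.
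\]
These are test functions on $X$. On the support of $z^\pm$ one has $\pm t>R_1$, so this support misses $N^\mp$. On the support of $z^\perp$ one has $|t|\le T$ and $|\bx|>R_1+T$, so it misses both $N^+$ and $N^-$.

By \eqref{eq:geometry}, $r$ vanishes on every pair of these functions, except possibly on pairs consisting of a $z^+$ and a $z^-$. In particular, $\|z^\pm(G)\|'=\|z^\pm(G)\|$. Define
\[
\mathsf b(G_1,G_2)=r\big(z^+(G_1),z^-(G_2)\big).
\]
The Cauchy--Schwarz inequalities for $q'$ and $q_{m,s}$ give
\begin{equation}\label{eq:CS}
|\mathsf b(G_1,G_2)|\le2\,\|z^+(G_1)\|\,\|z^-(G_2)\|,
\end{equation}
while the inequality for $u$ in \eqref{eq:geometry} gives
\begin{equation}\label{eq:retarded}
\mathsf b(G_1,G_2)=0\qquad\text{if }\max\supp G_1<\min\supp G_2-\ell.
\end{equation}

\emph{$2.$ Reduction to the forward amplitude.} We have
\[
(\Box+m^2)(\chi\theta\beta\phi_F)=z(F)+[\Box,\chi]\phi_F,
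\]
so \eqref{eq:KGnull} shows that $\|[\Box,\chi]\phi_F\|'=\|z(F)\|'$. On the other hand, $\|z(F)\|=0$, because $z(F)$ is the image of a test function on $M$ under $\Box+m^2$. Hence
\[
\big(\|z(F)\|'\big)^2=r(z(F),z(F))=2\operatorname{Re}\mathsf b(F,F).
\]

\emph{$3.$ The estimate.} Expand $\mathsf b(F^{[-a]},F^{[a]})$ in translates of $F$. As $a>\ell+\delta$, every term other than $\mathsf b(F,F)$ vanishes by \eqref{eq:retarded}. Thus \eqref{eq:CS} and Lemma~\ref{lem:norm} give
\[
|\mathsf b(F,F)|=\big|\mathsf b\big(F^{[-a]},F^{[a]}\big)\big|\le c\,a^{2\kappa}\|F\|_{L^1}^2.
\]
The functions $\theta$, $\beta$ and $b$, and hence the constant, depend only on $m$, $s$ and $R$.
\end{proof}

Completeness follows from a formula in the spirit of Whittaker's representation of solutions by plane waves. Below, $\dd U$ is the normalised Haar measure on $\SU$. For $\tau\in\CC$, put $\xi_\tau=(\zeta_1,\zeta_2,-\tau)$ and $\mu^2=\xi_\tau\cdot\xi_\tau=m^2+\tau^2$. Note that
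\begin{equation}\label{eq:exponential}
U\cdot\phi_F=\mathrm e^{\tau t}\,\mathrm e^{(O_U\xi_\tau)\cdot\bx}\,Uw_0\qquad\text{if } F(u)=\mathrm e^{\tau u}.
\end{equation}

\begin{Lemma}\label{lem:complete}
$(a)$ There are linear functionals $\eta_\tau$ on $V_s$, polynomial in $\tau$, such that
\begin{equation}\label{eq:Whittaker}
\frac{\sinh\mu|\bx|}{\mu|\bx|}\,w=\int\dd U\ \eta_\tau\big(U^{-1}w\big)\,\mathrm e^{(O_U\xi_\tau)\cdot\bx}\,Uw_0,\qquad w\in V_s.
\end{equation}
$(b)$ For each $f\in C_0^\infty(M;V_s)$, one has $E_mf=\int\dd U\ U\cdot\phi_{F_U}$. Here $F_U(u)$ is smooth in $(U,u)$, and it and all its $u$-derivatives are $O(|u|^{-3/2})$ as $|u|\to\infty$, uniformly in $U$.
\end{Lemma}

\begin{proof}
$(a)$ Let $\mathbf J$ be the angular momentum operators on $V_s$, with $J_\pm=J_1\pm iJ_2$. Then
\[
Y=\xi_\tau\cdot\mathbf J=-\tau J_3+\tfrac12J_-+\tfrac12m^2J_+.
\]
As $w_0$ is the highest weight vector, $Y^jw_0$ equals $2^{-j}J_-^jw_0$ plus vectors of higher weight. Hence the $Y^jw_0$, for $0\le j\le2s$, form a basis. It is related to the weight basis by a triangular matrix with diagonal independent of $\tau$, so the dual basis $\eta^j$ is polynomial in $\tau$. Put $\eta_\tau=\sum_j\eta^j\circ Y^j$. Then the endomorphism
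\[
1-w_0\otimes\eta_\tau=\sum_j\big[Y^j,w_0\otimes\eta^j\big]
\]
is a commutator with $Y$.

For $\xi\in\CC^3$ and an endomorphism $Z$ of $V_s$, define $I(\xi,Z)=\int\dd U\,\mathrm e^{(O_U\xi)\cdot\bx}\,UZU^{-1}$. The identity $I(O_G\xi,GZG^{-1})=I(\xi,Z)$ holds for $G\in\SU$. By holomorphy it holds for $G\in\SL$, with $O_G\in\mathrm{SO}(3,\CC)$. The subgroup generated by $\xi_\tau\cdot\boldsymbol\sigma$ fixes $\xi_\tau$, so differentiation gives $I(\xi_\tau,[Y,Z])=0$. Therefore $I(\xi_\tau,w_0\otimes\eta_\tau)=I(\xi_\tau,1)$. The latter equals $\sinh(\mu|\bx|)/(\mu|\bx|)$, by analytic continuation of the spherical mean from real $\xi$.

$(b)$ With $k=(\omega^2-m^2)^{1/2}$, the convolution kernel of $E_m$ is
\[
\frac1{4\pi^2i}\int_{|\omega|>m}\dd\omega\ \sgn(\omega)\,k\,\mathrm e^{-i\omega t}\,\frac{\sin k|\bx|}{k|\bx|}.
\]
Convolve with $f$ and insert \eqref{eq:Whittaker} with $\tau=-i\omega$. This gives the stated formula, with
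\begin{gather*}
F_U(u)=\frac1{4\pi^2i}\int_{|\omega|>m}\dd\omega\ \sgn(\omega)\,k\,\mathrm e^{-i\omega u}\,g_U(\omega),\\
g_U(\omega)=\int\dd^4y\ \mathrm e^{i\omega y^0-(O_U\xi_{-i\omega})\cdot\by}\ \eta_{-i\omega}\big(U^{-1}f(y)\big).
\end{gather*}
The real part of $\xi_{-i\omega}$ is independent of $\omega$. Integration by parts in $y^0$ therefore shows that $g_U$ is a Schwartz function, depending smoothly on $U$. The only singularities of the integrand defining $F_U$ are square roots at $\omega=\pm m$ when $m>0$. This gives the stated decay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
By a partition of unity and a time translation, we may suppose that $h$ is supported in the Euclidean ball of radius $d/4$ about a point $(0,\by_0)$, where $d=|\by_0|-R>0$.

\emph{$1.$ Splitting the difference.} Put $\varrho_h(f)=q'(h,Df)-q(h,Df)$. The Cauchy--Schwarz inequality and the observations at the start of this section show that $\varrho_h$ is a distributional Klein--Gordon solution on $X$, and that $\chi\varrho_h$ is tempered. By \eqref{eq:Gamma}, it splits uniquely as a sum of solutions $\varrho_h^++\varrho_h^-$, with
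\[
\supp\varrho_h^\pm\subset J^\pm(\supp h)\cap\{\pm t\ge d/2\}.
\]
Fix $0<\delta<\min(1,d/2)$ and take $\chi=1$ for $|\bx|\ge R+\delta$. For $g=[\Box,\chi](U\cdot\phi_F)$ with $F\in C_0^\infty(\RR)$, Lemma~\ref{lem:key} gives $\|g\|'=0$. Also $\|g\|=0$, because $g=-(\Box+m^2)\big((1-\chi)\,U\cdot\phi_F\big)$. Hence $\varrho_h(g)=0$.

We claim that in fact
\begin{equation}\label{eq:separately}
\varrho_h^+(g)=\varrho_h^-(g)=0.
\end{equation}
Rotate the axes so that $U=1$. If the supports of $h$ and $F$ have small enough diameter, then $\supp g$ cannot meet both $J^+(\supp h)$ and $J^-(\supp h)$. Otherwise, passing to a limit would give a point $y$ with $|\by|\ge R+3d/4$, and points $x_\pm\in J^\pm(y)$ with $|\bx_\pm|\le R+\delta$ and $u(x_+)=u(x_-)$. These three points would lie on a null line, with $y$ in the middle, contradicting the convexity of the ball of radius $R+\delta$. For such $h$ and $F$, one term in \eqref{eq:separately} vanishes by its support, and so both do. Decomposing $h$ and $F$ into small pieces proves the claim.

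\emph{$2.$ Laplace transformation.} Put $\psi=\chi\varrho_h^-$ and $j=(\Box+m^2)\psi$. These are tempered distributions on $M$, supported in $t\le0$. Moreover, $j$ is supported in $|\bx|\le R+\delta$, and $j(\phi)=-\varrho_h^-([\Box,\chi]\phi)$. By \eqref{eq:separately}, $j$ annihilates $U\cdot\phi_F$ for all $F\in C_0^\infty(\RR)$. Its support and temperedness allow us to pass to $F(u)=\mathrm e^{\tau u}$ for any $\tau>0$.

Define tempered distributions on $\RR^3$ by $\psi_\tau(\varphi)=\psi(\mathrm e^{\tau t}\varphi)$ and $j_\tau(\varphi)=j(\mathrm e^{\tau t}\varphi)$. Then $(\mu^2-\triangle)\psi_\tau=j_\tau$ with $\mu>0$, and $j_\tau$ has compact support. By \eqref{eq:exponential}, $j_\tau$ annihilates each $\mathrm e^{(O_U\xi_\tau)\cdot\bx}Uw_0$. Translations multiply these functions by constants, so $j_\tau$ annihilates every translate of the left-hand side of \eqref{eq:Whittaker}. That is,
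\[
\int_{S^2}\dd\mathbf n\ \mathrm e^{-\mu\mathbf n\cdot\by}\ j_\tau\big(\mathrm e^{\mu\mathbf n\cdot\bx}w\big)=0,\qquad \by\in\RR^3,\ w\in V_s.
\]
By the Stone--Weierstrass theorem, $j_\tau(\mathrm e^{\xi\cdot\bx}w)=0$ on the real sphere $\xi\cdot\xi=\mu^2$. By analytic continuation, the same holds on the complex sphere.

\emph{$3.$ Conclusion.} It follows that $\hat j_\tau(\mathbf p)/(\mu^2+\mathbf p\cdot\mathbf p)$ is entire. We use the division theorem \cite[Theorem~7.3.2]{Hormander}: if the Fourier transform of a compactly supported distribution, divided by the symbol of a constant coefficient operator, is entire, then the corresponding equation has a compactly supported solution, and the two supports have the same convex hull. As $\mu^2-\triangle$ is injective on tempered distributions, that solution is $\psi_\tau$. Thus $\psi_\tau$ vanishes for $|\bx|>R+\delta$, for all $\tau>0$.

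Uniqueness of Laplace transforms shows that $\varrho_h^-$ vanishes for $|\bx|>R+\delta$. Since $\delta$ can be arbitrarily small, $\varrho_h^-=0$. The same argument with $\tau<0$ gives $\varrho_h^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{$1.$ The exterior form.} By (M1), (M3) and the second identity in \eqref{eq:resolvent}, $AE_Q^+f$ is supported in the part of $J^+(\supp f)-\ell e$ where $|\bx|\le R$. By the first identity, $(E_Q^+-E_P^+)f$ is supported in the causal future of that set. On the support of the kernel of $E_Q^+-E_P^+$, with source point $x$ and observation point $y$, we therefore have
\begin{equation}\label{eq:kernelsupport}
y^0-x^0\ge|\bx|+|\by|-2R-\ell,\qquad y^0-x^0\ge|\by-\bx|-\ell.
\end{equation}
The advanced kernel obeys the transposed conditions. Hence $q_Q$ restricts to an exterior form for $q_P$, with advance $\ell$ and any radius at least $R+\ell/2$.

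\emph{$2.$ Part $(A)$.} Use the exterior form of radius $R+1$, with a corresponding function $\chi$. Let $\phi=U\cdot\phi_F$ with $F\in C_0^\infty(\RR)$. Since $PD'\phi=0$ and $AD'(\chi\phi)=0$, we have
\[
AD'\phi=QD'\phi,\qquad D[\Box,\chi]\phi=QD'(\chi\phi).
\]
The difference is $Q$ applied to the test function $D'((1-\chi)\phi)$, and is null for $q_Q$. Lemma~\ref{lem:key} therefore gives
\[
\Sigma\big(D'(U\cdot\phi_F)\big)^{1/2}\le c\,\ell^\kappa\,\|F\|_{L^1}.
\]
By continuity on $\Wc$, this extends to the profiles $F_U$ of Lemma~\ref{lem:complete}$(b)$. The integral in that lemma converges in $\Wc$, so
\[
\Sigma(E_PDf)^{1/2}=\Sigma(D'E_mf)^{1/2}\le c\,\ell^\kappa\int\dd U\ \|F_U\|_{L^1}.
\]
The last integral is finite and depends only on $m$, $s$ and $f$.

\emph{$3.$ Part $(B)$.} The first assertion follows from $(A)$. For the second, apply Theorem~\ref{thm:forms} with radius $R$. In the Bose case $E_Q^\pm$ commute with time translations, so in both cases $\partial_t^\epsilon(E_Q-E_P)Df=0$ on $X$. If $f$ has small support, then \eqref{eq:kernelsupport} shows that, on $X$, the functions $(E_Q^\pm-E_P^\pm)Df$ are supported on opposite sides of an open time slab. Each is therefore annihilated by $\partial_t^\epsilon$, and so vanishes. A partition of unity gives the result for all $f$.
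\end{proof}

\section{Proof of Theorem~\ref{thm:active}}\label{sec:active}

We first slow the scalar field to rest in a bounded region, where it becomes a family of independent oscillators. We then couple $P$ to a conserved quadrature of these oscillators. The second step is the principle of back-action evasion~\cite{Caves}. The first requires the solution of a weakly hyperbolic equation of the kind studied by Oleinik~\cite{Oleinik}, and we include a proof of the case needed.

Choose an open box $\mathcal B=(-T,T)\times B$ containing $\supp\rho$, where $B$ is a ball. Let $\alpha(t)$ and $\gamma(\bx)$ be test functions with values in $[0,1]$, such that $\alpha\gamma=1$ on $\mathcal B$ and $t\alpha'(t)\le0$. Put
\[
a=1-\alpha\gamma,\qquad L=\partial_t^2-\nabla\cdot a\nabla+m_0^2.
\]
Then $L$ is formally Hermitian. It equals $\Box+m_0^2$ outside a compact set, and $\partial_t^2+m_0^2$ on $\mathcal B$.

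\begin{Lemma}\label{lem:stop}
The operator $L$ is Green-hyperbolic.
\end{Lemma}

\begin{proof}
For $0<\delta\le1$, define $L_\delta$ by replacing $a$ with $a_\delta=\delta+(1-\delta)a$. This is a wave operator with propagation speed at most $1$, so it is Green-hyperbolic. We claim that its Cauchy evolution maps $H^{\nu+1}\oplus H^{\nu+1}$ to $H^\nu\oplus H^\nu$ with bounds independent of $\delta$. Here $\nu\in\RR$ is arbitrary, and the two times lie in a bounded interval on one side of $t=0$.

Let $L_\delta\varphi=0$ and $y=(1-\triangle)^{\nu/2}\varphi$. The pseudodifferential commutator formula gives
\[
L_\delta y=\nu\,\nabla a_\delta\cdot\nabla y+Z_\delta(t)y,
\]
with $Z_\delta(t)$ uniformly bounded on $L^2(\RR^3)$. Since $a_\delta$ is nonnegative with uniformly bounded second derivatives, Taylor's formula gives $|\nabla a_\delta|^2\le c\,a_\delta$. The $L^2$ norm of the right-hand side is thus controlled by the square root of the energy
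\[
\int\big(|\partial_ty|^2+a_\delta|\nabla y|^2+m_0^2|y|^2\big)\,\dd^3\bx.
\]
For evolution towards $t=0$, the coefficient $a_\delta$ does not increase, and Gronwall's inequality proves the claim. Evolution away from $t=0$ is the inverse map, and so is the adjoint with respect to the conserved symplectic form. The claim for it follows by duality from the bound with index $-\nu-1$.

Duhamel's formula and the equation now show that $E_{L_\delta}^\pm g$ is bounded in $C^\infty(M)$ as $\delta\to0$, for each test function $g$. A convergent subsequence yields a smooth solution of $L\varphi^\pm=g$ supported in $J^\pm(\supp g)$. If $L\varphi=0$ and $\varphi$ has past-compact support, then $(g,\varphi)=(L\varphi^-,\varphi)=0$ for all $g$, so $\varphi=0$. The same holds for future-compact support. Hence $\varphi^\pm$ are unique, depend linearly on $g$, and define maps obeying (G1)--(G3).
\end{proof}

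\begin{proof}[Proof of Theorem~\ref{thm:active}]
Put $\mathsf c(t)=\cos m_0t$ and $W=\mathsf c\,\partial_t-\dot{\mathsf c}$. On $\mathcal B$ one has
\[
\partial_tW\varphi=\mathsf c\,L\varphi,\qquad \mathsf c\,W^\dagger g=-\partial_t(\mathsf c^2g).
\]
If $g$ is supported in $\mathcal B$, it follows that $WE_L^\pm W^\dagger g+\mathsf c^2g$ is independent of time there. It vanishes near one end of the box, and so throughout. Define $N\varphi=(W\varphi)\rho$, so that $N^\dagger\psi=W^\dagger\langle\rho,\psi\rangle$. We have shown that
\[
G:=NE_L^\pm N^\dagger=-\mathsf c^2\rho\,\langle\rho,\cdot\,\rangle
\]
is a formally Hermitian multiplication operator of compact support, the same for both signs. Set
\[
Q=\begin{pmatrix}P+G&N\\N^\dagger&L\end{pmatrix}.
\]
The Schur complement of $L$ in $Q$ is exactly $P$. Block elimination, as in \cite[Section~4]{Fewster}, therefore gives the Green operators
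\[
E_Q^\pm(f,g)=(\psi,\varphi),\qquad \psi=E_P^\pm\big(f-NE_L^\pm g\big),\qquad \varphi=E_L^\pm\big(g-N^\dagger\psi\big).
\]
Substitution verifies (G1) and (G2), and (G3) is inherited from $E_P^\pm$ and $E_L^\pm$.

Finally, let $\gamma_1\in C_0^\infty(B)$ equal $1$ near the spatial projection of $\supp\rho$. The function $m_0^{-1}\gamma_1(\bx)\sin m_0t$ is annihilated by $L$ on the slab $|t|<T$. Let $\vartheta(t)$ rise from $0$ to $1$ within this slab, before $\supp\rho$, and put
\[
\varphi_0=-E_L\,[L,\vartheta]\big(m_0^{-1}\gamma_1\sin m_0t\big).
\]
This is a solution with spatially compact support that equals $m_0^{-1}\sin m_0t$ near $\supp\rho$. Hence $N\varphi_0=\rho$. The pair
\[
\psi=-E_P^+\rho,\qquad \varphi=\varphi_0-E_L^+N^\dagger\psi
\]
solves $Q(\psi,\varphi)=0$ and has the required behaviour at early and late times.
\end{proof}

\appendix
\section{Lorentz covariant operators}\label{appx}

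The construction below is the familiar passage between covariant fields describing the same particle~\cite{Weinberg}, adapted to our setting. Define the symbol of a constant coefficient operator by $P(\mathrm e^{-ip\cdot x}w)=\mathrm e^{-ip\cdot x}P(p)w$, and let $\SL$ act on momenta by $\underline{\Lambda_Gp}=G\underline pG^*$. We call $P$ \emph{Lorentz covariant} if $P(\Lambda_Gp)=\pi(G)P(p)\pi(G)^{-1}$ for a continuous representation $\pi$ on $V$ that preserves $\langle\cdot,\cdot\rangle$.

\begin{Lemma}\label{lem:covariant}
Let $P$ be a Lorentz covariant free operator, let $m>0$, and put $p_*=(m,\mathbf 0)$. If $\ker P(p_*)$ contains the spin $s$ representation of $\SU$, then $P$ contains a field of mass $m$ and spin~$s$.
\end{Lemma}

\begin{proof}
The polynomial $\det P(p)$ is real and Lorentz invariant. It is nonzero because $P$ is injective on test functions. It is thus a constant times $(m^2-p^2)^kd(p^2)$, where $d$ is a real polynomial with $d(m^2)=1$. Write
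\[
d(p^2)P(p)^{-1}=(m^2-p^2)^{-l}N(p),
\]
with $N$ a polynomial matrix and $l$ minimal. Then $N$ is covariant, and $l\ge1$ because $P(p_*)$ is singular. We use $d$ and $N$ also for the corresponding differential operators.

Uniqueness of solutions with past- or future-compact support gives $dE_P^\pm=N(E_m^\pm)^l$. The Fourier transform of the kernel of the positive form $q_P(dh,df)$ is therefore a nonzero multiple of
\[
(p^0)^\epsilon\sgn(p^0)\,d(p^2)\,N(p)\,\delta^{(l-1)}(p^2-m^2).
\]
By the Bochner--Schwartz theorem, this is a measure. If $l\ge2$, then $N$ must vanish on the mass shell. Either sheet is Zariski dense in the irreducible complex quadric $p^2=m^2$, so $N$ would be divisible by $m^2-p^2$, contrary to minimality. Hence $l=1$, and
\begin{equation}\label{eq:residue}
C_P(dh,df)=\int\frac{\dd^4p}{(2\pi)^3}\,\sgn(p^0)\,\delta(p^2-m^2)\,\big\langle\hat h(p),N(p)\hat f(p)\big\rangle.
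\end{equation}
In particular, $\langle\cdot,N(p_*)\cdot\rangle$ is a positive $\SU$-invariant form on $V$.

We have $NP=PN=(m^2-p^2)d(p^2)$, so the range of $N(p_*)$ lies in $\ker P(p_*)$. Differentiating in $p^0$ gives $N(p_*)\,\partial_{p^0}P(p_*)w=-2mw$ for $w\in\ker P(p_*)$, so the two spaces coincide. By complete reducibility and Schur's lemma, there is an $\SU$-intertwiner $\iota\colon V_s\to V$ with $\langle\iota w,N(p_*)\iota w'\rangle=m^{2s}w^*w'$.

The matrix $\pi(G)\,\iota\,(G^*)^{\otimes2s}$ is polynomial in the entries of $G$ and $\overline G$, and is invariant under $G\mapsto GU$ for $U\in\SU$. By the first fundamental theorem of invariant theory for $\SU$, and since $\det G=1$, it is a polynomial in the entries of $GG^*$. It is therefore a polynomial $D_0(p)$ in $p=\Lambda_Gp_*$, because $\underline p=mGG^*$. Covariance gives
\[
\langle D_0(p)w,N(p)D_0(p)w'\rangle=w^*\,\underline p^{\otimes2s}\,w'
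\]
on the upper sheet, and hence, both sides being polynomial, on the lower sheet too. Take $D$ and $D'$ to have the symbols $dD_0$ and $ND_0$. Then $PD'=D(\Box+m^2)$, and \eqref{eq:residue} gives $C_P(Dh,Df)=C_{m,s}(h,f)$. Positivity of $q_P$ on the lower sheet forces $2s+\epsilon$ to be odd, as required.
\end{proof}

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{Adams} Adams A., Arkani-Hamed N., Dubovsky S., Nicolis A., Rattazzi R., Causality, analyticity and an IR obstruction to UV completion, \emph{J.~High Energy Phys.} \textbf{2006} (2006), no.~10, 014.

\bibitem{AKT} Afkhami-Jeddi N., Kundu S., Tajdini A., A bound on massive higher spin particles, \emph{J.~High Energy Phys.} \textbf{2019} (2019), no.~4, 056, arXiv:1811.01952.

\bibitem{AFRF} de Alfaro V., Fubini S., Rossetti C., Furlan G., Sum rules for strong interactions, \emph{Phys. Lett.} \textbf{21} (1966), 576--579.

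\bibitem{Aretakis} Aretakis S., The characteristic gluing problem and conservation laws for the wave equation on null hypersurfaces, \emph{Ann. PDE} \textbf{3} (2017), 3.

\bibitem{Baer} B\"ar C., Green-hyperbolic operators on globally hyperbolic spacetimes, \emph{Comm. Math. Phys.} \textbf{333} (2015), 1585--1615, arXiv:1310.0738.

\bibitem{BG} B\"ar C., Ginoux N., Classical and quantum fields on Lorentzian manifolds, in Global Differential Geometry, \emph{Springer Proc. Math.}, Vol.~17, Springer, 2012, 359--400.

\bibitem{BRSS} Bellazzini B., Riva F., Serra J., Sgarlata F., Massive higher spins: effective theory and consistency, \emph{J.~High Energy Phys.} \textbf{2019} (2019), no.~10, 189, arXiv:1903.08664.

\bibitem{BFR} Bostelmann H., Fewster C.J., Ruep M.H., Impossible measurements require impossible apparatus, \emph{Phys. Rev.~D} \textbf{103} (2021), 025017.

\bibitem{CEMZ} Camanho X.O., Edelstein J.D., Maldacena J., Zhiboedov A., Causality constraints on corrections to the graviton three-point coupling, \emph{J.~High Energy Phys.} \textbf{2016} (2016), no.~2, 020.

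\bibitem{Caves} Caves C.M., Thorne K.S., Drever R.W.P., Sandberg V.D., Zimmermann M., On the measurement of a weak classical force coupled to a quantum-mechanical oscillator.~I, \emph{Rev. Modern Phys.} \textbf{52} (1980), 341--392.

\bibitem{Choi} Choi M.-D., A Schwarz inequality for positive linear maps on $C^*$-algebras, \emph{Illinois J. Math.} \textbf{18} (1974), 565--574.

\bibitem{DPW} Deser S., Pascalutsa V., Waldron A., Massive spin $3/2$ electrodynamics, \emph{Phys. Rev.~D} \textbf{62} (2000), 105031.

\bibitem{Fewster} Fewster C.J., Modified Green-hyperbolic operators, \emph{SIGMA} \textbf{19} (2023), 057, arXiv:2303.02993.

\bibitem{FK} Fewster C.J., Klein C.K.M., Coupled Proca theories: Green-hyperbolicity, quantization and applications to polarization measurement, arXiv:2511.11348.

\bibitem{FV} Fewster C.J., Verch R., Quantum fields and local measurements, \emph{Comm. Math. Phys.} \textbf{378} (2020), 851--889.

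\bibitem{FP} Fierz M., Pauli W., On relativistic wave equations for particles of arbitrary spin in an electromagnetic field, \emph{Proc. Roy. Soc. London Ser.~A} \textbf{173} (1939), 211--232.

\bibitem{HM} Hack T.-P., Makedonski M., A no-go theorem for the consistent quantization of spin $3/2$ fields on general curved spacetimes, \emph{Phys. Lett.~B} \textbf{718} (2013), 1465--1470, arXiv:1106.6327.

\bibitem{Hormander} H\"ormander L., The analysis of linear partial differential operators.~I, 2nd ed., Springer, 1990.

\bibitem{JS} Johnson K., Sudarshan E.C.G., Inconsistency of the local field theory of charged spin $3/2$ particles, \emph{Ann. Physics} \textbf{13} (1961), 126--145.

\bibitem{Jubb} Jubb I., Causal state updates in real scalar quantum field theory, \emph{Phys. Rev.~D} \textbf{105} (2022), 025003.

\bibitem{Oleinik} Oleinik O.A., On the Cauchy problem for weakly hyperbolic equations, \emph{Comm. Pure Appl. Math.} \textbf{23} (1970), 569--586.

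\bibitem{PRcut} Porrati M., Rahman R., A model independent ultraviolet cutoff for theories with charged massive higher spin fields, \emph{Nuclear Phys.~B} \textbf{814} (2009), 370--404.

\bibitem{PR} Porrati M., Rahman R., Causal propagation of a charged spin $3/2$ field in an external electromagnetic background, \emph{Phys. Rev.~D} \textbf{80} (2009), 025009.

\bibitem{SH} Singh L.P.S., Hagen C.R., Lagrangian formulation for arbitrary spin.~I,~II, \emph{Phys. Rev.~D} \textbf{9} (1974), 898--909, 910--920.

\bibitem{Sorkin} Sorkin R.D., Impossible measurements on quantum fields, in Directions in General Relativity, Vol.~2, Cambridge University Press, 1993, 293--305.

\bibitem{VZ} Velo G., Zwanziger D., Propagation and quantization of Rarita--Schwinger waves in an external electromagnetic potential, \emph{Phys. Rev.} \textbf{186} (1969), 1337--1341.

\bibitem{Weinberg} Weinberg S., Feynman rules for any spin, \emph{Phys. Rev.} \textbf{133} (1964), B1318--B1332; II.~Massless particles, \emph{Phys. Rev.} \textbf{134} (1964), B882--B896.

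\bibitem{WW} Weinberg S., Witten E., Limits on massless particles, \emph{Phys. Lett.~B} \textbf{96} (1980), 59--62.

\bibitem{Wightman} Wightman A.S., Invariant wave equations; general theory and applications to the external field problem, in Invariant Wave Equations, \emph{Lecture Notes in Phys.}, Vol.~73, Springer, 1978, 1--101.

\end{thebibliography}
\end{document}
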